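# The slope condition for tropical Lagrangian multi-sections, by colouring sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suen proved that a combinatorially indecomposable rank 2 tropical Lagrangian multi-section over a complete 2-dimensional fan is unobstructed if and only if it satisfies a slope condition. We give a short proof from the definitions. Consistent wall-crossing data exist exactly when the sheets can be suitably coloured by lines in $\mathbb C^2$, and a single formula gives a colouring whenever one exists. The argument also gives a criterion for rank 2 in every dimension.

## 1. Introduction

The main theorem of [S] is the following. Its terms are recalled in §2, and all numbering refers to the arXiv version of [S].

**Theorem A** ([S, Theorem 1.2 = 5.9]). *A combinatorially indecomposable rank 2 tropical Lagrangian multi-section over a complete 2-dimensional fan is unobstructed if and only if it satisfies the slope condition.*

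### Previous work

Suen's proof first finds the monodromy of the local system by a determinant computation [S, Lemma 5.3]. It then normalises the local system, using a gauge-independence result [S, Proposition 4.19], and fixes one transition matrix. Finally it decides when the inverse of that matrix is a product of triangular matrices of prescribed types, with two cases in each direction.

Oh and Suen [OS, Proposition 5.5] used Theorem A to restate the criterion as $\nu\ge3$, where $\nu$ counts the crossings of the two branches of the piecewise linear function. They also constructed the bundles by homological mirror symmetry. Suen [S2] gave another construction, by spectral networks, and showed that the moduli space has a cluster structure of type $A_{\nu-3}$.

There is also the general theory of toric vector bundles. Klyachko [Kl] classified them by filtrations of one vector space. Perling [Pe] described rank 2 bundles on smooth toric surfaces by points of $\mathbb P^1$ attached to intervals of rays. Payne [P1] described bundles with given equivariant Chern class by rank conditions on flags. A proof of Theorem A by this route needs the classification, together with the comparison between bundles and wall-crossing data [S, Theorem 4.21]. I borrow from these works the idea of placing all local frames in one vector space, but use none of their theorems.

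### What is new

The main contribution is the proof of Theorem A in §3. We leave the local system free instead of normalising it. The only constraint on a transition map is then that it carries one given line to another, and the consistency equation can be solved in advance. There is no monodromy computation, gauge fixing, matrix multiplication or division into cases. Only definitions are taken from [S], and the fan need not be smooth.

Sections 4 and 5 are not needed for Theorem A. They reprove the other two results in the introduction of [S]: the comparison theorem, under the separation assumption used there (Theorem B), and the dimension bound, in its known sharp form (Corollary D). They also extend the rank 2 criterion to every dimension (Theorem C). I have not seen Theorem C stated, although it could also be extracted from Payne's rank conditions.

## 2. Definitions

### 2.1 Multi-sections

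Let $\Sigma$ be a complete rational fan in $\mathbb R^n$. A *tropical Lagrangian multi-section* $\mathbb L$ of rank $r$ consists of a connected cone complex $L$ with positive integer weights, a branched covering $L\to\mathbb R^n$ of degree $r$ in the sense of [P2], and a continuous function $\varphi$ on $L$ that is integral linear on each cone.

Thus each cone of $L$ maps isomorphically onto a cone of $\Sigma$, and the weights over each cone of $\Sigma$ sum to $r$. If $\tau'$ lies over a face of $\sigma$, its weight is the total weight of the cones over $\sigma$ that contain it.

We call the maximal cones of $L$ *sheets*. The linear function that gives $\varphi$ on a sheet is its *slope*. Each maximal cone of $\Sigma$ therefore carries a multiset of $r$ slopes.

*Combinatorial equivalence* is generated by quotient maps over $\mathbb R^n$ that preserve $\varphi$ and add weights. The union $\mathbb L_1\cup_c\mathbb L_2$ is formed by gluing cones that have the same image and carry the same function. A multi-section is *combinatorially decomposable* if it is equivalent to such a union. Equivalently:

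> **(D)** $\mathbb L$ is decomposable if and only if there are multi-sections $\mathbb L_1,\mathbb L_2$ whose slopes together make up those of $\mathbb L$ over every maximal cone.

Indeed, quotient maps preserve the multisets of slopes. Conversely, identifying all cones with the same image and the same function gives a quotient that depends only on these multisets.

**Lemma 1.** *Let $n=2$ and let $\mathbb L$ be indecomposable. Then over each ray of $\Sigma$ there are $r$ rays of $L$, carrying distinct linear functions, and the sheets form a single cycle around the origin.*

*Proof.* Count sheets with multiplicity. Across each ray, match the $r$ sheets on one side with the $r$ sheets on the other, so that matched sheets share a lift of the ray. The weights allow this, and matched slopes agree on the ray. The matchings string the sheets into cycles, and each cycle glues up to a multi-section. By (D) there is only one cycle.

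If two sheets on one side of a ray had slopes that agreed on it, exchanging their partners would cut this cycle in two, again contradicting (D). So the $r$ restrictions to the ray are distinct, and hence so are the $r$ lifts. ∎

For the rest of §2 and in §3, let $n=r=2$ and let $\mathbb L$ be indecomposable. List the maximal cones anticlockwise as $\sigma_i$, $i\in\mathbb Z/k$, and let $v_i$ generate $\sigma_i\cap\sigma_{i+1}$. List the sheets cyclically as $s_i$, $i\in\mathbb Z/2k$, with $s_i$ and $s_{i+k}$ over $\sigma_i$. Let $m_i$ be the slope of $s_i$, and put
$$d_i=\langle m_i-m_{i+k},\,v_i\rangle .$$
Then $d_{i+k}=-d_i$, and $d_i\neq0$ by Lemma 1.

### 2.2 Unobstructedness

On the affine chart of $\sigma_i$, Suen takes the trivial bundle with frame $1(s_i),1(s_{i+k})$. Put $b_i=z^{-m_i}1(s_i)$ over the dense torus. In these frames the monomials disappear from the transition maps of [S, §4.2], which become linear maps between the planes
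$$V_i=V_{i+k}=\mathbb Cb_i\oplus\mathbb Cb_{i+k}.$$
They have two factors.

* A *local system* on $L\setminus\{0\}$ is given by arbitrary constants $c_i\in\mathbb C^\times$, $i\in\mathbb Z/2k$. It defines the semi-flat maps $b_i\mapsto c_ib_{i+1}$.
* Each ray of $\Sigma$ corresponds to exactly one $i\in\mathbb Z/2k$ with $d_i<0$. Its *wall-crossing automorphism* fixes $b_i$ and sends $b_{i+k}$ to $b_{i+k}+a_ib_i$, where $a_i\in\mathbb C$ is arbitrary.

The transition map $g_i=g_{i+k}\colon V_i\to V_{i+1}$ is the composite
$$g_i(b_i)=c_ib_{i+1},\qquad g_i(b_{i+k})=c_{i+k}b_{i+k+1}+a_ic_ib_{i+1}\qquad(d_i<0).\tag{1}$$
The multi-section is *unobstructed* if the constants can be chosen so that $g_k\cdots g_1=\mathrm{id}$ [S, Definitions 4.15 and 4.17].

### 2.3 The slope condition

Suen numbers the sheets so that $d_k>0$. For $1\le i<k$, his slope matrix $M_{\sigma_i\sigma_{i+1}}$ is lower triangular if $d_i>0$ and upper triangular if $d_i<0$. (Matrices act on columns, as in his displayed matrix $G_{\sigma_k\sigma_1}$ and in his proof.) The *slope condition* [S, Definition 5.8] requires:

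* if $d_{k-1}<0$, that $d_i>0$ for some $1\le i<k-1$;
* if $d_{k-1}>0$, that $d_i>0>d_j$ for some $1\le i<j<k-1$.

In other words, some plus sign precedes some minus sign in $d_1,\dots,d_k$. This fails exactly when the signs of $d_1,\dots,d_{2k}$ read $(-)^q(+)^k(-)^{k-q}$ for some $0\le q<k$. So the slope condition says:

> **(SC)** No $k$ cyclically consecutive terms of $(d_i)_{i\in\mathbb Z/2k}$ are all negative.

## 3. Proof of Theorem A

Call a family of lines $\ell_i\subset\mathbb C^2$ through the origin, $i\in\mathbb Z/2k$, a *colouring* if
$$\ell_i\ne\ell_{i+k}\ \text{ for all } i,\qquad\quad \ell_i=\ell_{i+1}\ \text{ whenever } d_i<0 .$$

**Step 1. $\mathbb L$ is unobstructed if and only if a colouring exists.**

The equation $g_k\cdots g_1=\mathrm{id}$ says that $g_i=f_{i+1}^{-1}f_i$ for some isomorphisms $f_i=f_{i+k}\colon V_i\to\mathbb C^2$. To give such isomorphisms is to give vectors $w_i=f_i(b_i)$ with $w_i,w_{i+k}$ independent. For $d_i<0$, the maps (1) are exactly the isomorphisms that carry $\mathbb Cb_i$ to $\mathbb Cb_{i+1}$. So $f_{i+1}^{-1}f_i$ has the form (1) if and only if $\mathbb Cw_i=\mathbb Cw_{i+1}$. These are the conditions for the lines $\mathbb Cw_i$ to form a colouring.

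**Step 2. A colouring exists if and only if (SC) holds.**

If $d_i,\dots,d_{i+k-1}$ are all negative, a colouring would have $\ell_i=\ell_{i+1}=\dots=\ell_{i+k}$, which is forbidden.

Conversely, assume (SC). Choose distinct lines $\lambda_p$, $p\in\mathbb Z/2k$, and set
$$\ell_i=\lambda_{p(i)},\qquad p(i)=\text{the first index } p \text{ among } i,\,i+1,\dots,i+k-1\text{ with } d_p>0 .$$
If $d_i<0$, then $p(i)=p(i+1)$. Also $p(i)\ne p(i+k)$, because they lie in complementary halves of $\mathbb Z/2k$. So this is a colouring. ∎

*Example.* For the tangent bundle of $\mathbb P^2$, we have $k=3$ and the signs of $d_1,\dots,d_6$ are $+,-,+,-,+,-$. A colouring consists of three distinct lines $\ell_6=\ell_1$, $\ell_2=\ell_3$ and $\ell_4=\ell_5$.

## 4. Higher rank and dimension

Now let $n$ and $r$ be arbitrary. A *wall* is a cone of $\Sigma$ of codimension one. The construction in [S, §4.2] is carried out under the following assumption.

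> **(Sep)** Over each wall there are $r$ cones of $L$, carrying distinct linear functions.

For $n=2$ this follows from indecomposability by Lemma 1. For $n\geq3$, see the remark at the end of this section.

Write $m_s$ for the slope of a sheet $s$. For a maximal cone $\sigma$, let $V_\sigma$ have the basis $b_s=z^{-m_s}1(s)$, indexed by the sheets over $\sigma$. A *Kaneyama datum* ([Ka]; [S, Definition 4.1]) is a family of isomorphisms $g_{\sigma\sigma'}\colon V_\sigma\to V_{\sigma'}$ such that $g_{\sigma'\sigma''}g_{\sigma\sigma'}=g_{\sigma\sigma''}$ and
$$b_t\text{ occurs in }g_{\sigma\sigma'}(b_s)\text{ only if }m_s\ge m_t\text{ on }\sigma\cap\sigma'.\tag{2}$$
These are the transition maps of a toric vector bundle $\mathcal E(\mathbb L,g)$.

Fix a wall $\tau=\sigma\cap\sigma'$. By (Sep), each sheet $s$ over $\sigma$ has a unique continuation $s'$ over $\sigma'$. For sheets $s\neq t$ over $\sigma$, write $s\succ t$ if $m_s\ge m_t$ on $\tau$. By (Sep), this is a strict partial order.

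Suen's transition map across $\tau$ is $D\Theta_\tau$. Here $Db_s=c_{ss'}b_{s'}$, where the constants $c_{ss'}=c_{s's}^{-1}\in\mathbb C^\times$ define a local system $\mathcal L$ on the complement of the codimension 2 cones of $L$. The wall-crossing factor is
$$\Theta_\tau=\prod_\omega\exp N_\omega .$$
The index $\omega$ runs over the intersections $s\cap t$ with $s\succ t$, in any fixed order. The vector $N_\omega b_s$ is any combination of the $b_t$ with $s\succ t$ and $\omega\subset s\cap t$.

The pair $(\mathcal L,\Theta)$ is *consistent* if the composite along every closed chain of adjacent maximal cones is the identity. Composing along chains then gives the transition maps of a bundle $\mathcal E(\mathbb L,\mathcal L,\Theta)$. If a consistent pair exists, $\mathbb L$ is *unobstructed*.

**Theorem B** (cf. [S, Theorem 1.1 = 4.21]). *Assume (Sep). The families of transition maps given by consistent pairs $(\mathcal L,\Theta)$ are exactly the Kaneyama data. In particular, every $\mathcal E(\mathbb L,g)$ equals some $\mathcal E(\mathbb L,\mathcal L,\Theta)$.*

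*Proof.* Across a wall $\tau$ we have $m_{t'}=m_t$ on $\tau$, so (2) reads
$$g(b_s)\in\mathbb Cb_{s'}+\sum_{t:\ s\succ t}\mathbb Cb_{t'} .\tag{3}$$
We claim that the isomorphisms satisfying (3) are exactly the maps $D\Theta_\tau$. Each $D\Theta_\tau$ satisfies (3), because $\succ$ is transitive.

For the converse, number the sheets over $\sigma$ so that $s\succ t$ implies $s>t$, and give $s'$ the number of $s$. An isomorphism $g$ satisfying (3) is then triangular. Let $D$ be its diagonal part. The diagonal part of $g^{-1}$ is $D^{-1}$, as a local system requires.

Put $N_\omega b_s=\sum_t x_{st}b_t$, summed over the $t$ with $s\succ t$ and $s\cap t=\omega$, where the $x_{st}$ are unknowns. For $s\succ t$, the coefficient of $b_t$ in $\Theta_\tau b_s$ is $x_{st}$ plus a polynomial in the $x_{uv}$ with $u-v<s-t$. All other entries of $\Theta_\tau$ and of $D^{-1}g$ are those of the identity. So $\Theta_\tau=D^{-1}g$ can be solved by induction on $s-t$. This proves the claim.

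A Kaneyama datum therefore gives a pair $(\mathcal L,\Theta)$. By the cocycle identity, the pair is consistent and its composites are the $g_{\sigma\sigma'}$.

Conversely, the composites of a consistent pair form a cocycle. Any two maximal cones $\sigma,\sigma'$ are joined by a chain of adjacent maximal cones containing $\sigma\cap\sigma'$: follow a generic segment from $\sigma$ to $\sigma'$ near a relative interior point of $\sigma\cap\sigma'$. Composing (3) along this chain gives (2). ∎

Now let $r=2$, and write $\bar s$ for the other sheet over the same cone as $s$. Define a graph $\Gamma$ whose vertices are the sheets. At each wall, join $s$ to its continuation $s'$ unless $m_s\ge m_{\bar s}$ on that wall.

**Theorem C.** *Let $\mathbb L$ be a rank 2 multi-section satisfying (Sep) over a complete fan of any dimension. Then $\mathbb L$ is unobstructed if and only if no sheet $s$ lies in the same component of $\Gamma$ as $\bar s$.*

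*Proof.* By the claim above, the allowed maps across a wall are the isomorphisms that carry $\mathbb Cb_s$ to $\mathbb Cb_{s'}$ for each edge $ss'$ at that wall. Consistency says that they have the form $f_{\sigma'}^{-1}f_\sigma$ for isomorphisms $f_\sigma\colon V_\sigma\to\mathbb C^2$.

So $\mathbb L$ is unobstructed if and only if there are lines $\ell_s\subset\mathbb C^2$, constant on each component of $\Gamma$, with $\ell_s\ne\ell_{\bar s}$ for all $s$. This is impossible if some component contains both $s$ and $\bar s$. Otherwise, give different components different lines. ∎

**Remark.** In [S, Proposition 3.23], (Sep) is deduced from indecomposability in every dimension. This deduction fails for $n=3$.

Take the fan of $\mathbb P^2\times\mathbb P^1$, with rays generated by $e_1,e_2,-e_1-e_2,\pm e_3$, and star-subdivide it at $e_1+e_2+e_3$. Pull back the multi-section of $T_{\mathbb P^2}$ along the projection to the first two coordinates. The result is indecomposable, since a splitting as in (D) would restrict to a splitting over the plane $x_3=0$. No such splitting exists, because there the two values differ on every ray and the six sheets form one cycle.

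However, the slopes over the positive octant are $x_1$ and $x_2$, and they agree on the wall spanned by $e_3$ and $e_1+e_2+e_3$. If the two cones over this wall are glued, the continuation of a sheet is no longer defined, and neither is the semi-flat bundle. So [S, Theorem 4.21] has to be read with (Sep) as a hypothesis, as in Theorem B. Theorem A is unaffected.

## 5. The moduli space

Return to the setting of §3. Let $\nu$ be the number of $i\in\{1,\dots,k\}$ with $d_{i-1}d_i<0$. It is odd because $d_0=-d_k$, and (SC) says that $\nu\ne1$.

The moduli space $\mathcal K(\mathbb L)$ is the set of Kaneyama data modulo $g_{\sigma\sigma'}\mapsto h_{\sigma'}g_{\sigma\sigma'}h_\sigma^{-1}$. Here $h_\sigma$ is any automorphism of $V_\sigma$ that satisfies (2) with $\sigma'=\sigma$. The bound in [S, Corollary 1.3] is $\dim\mathcal K(\mathbb L)\le k-1$. Colourings give the exact value, in agreement with [OS] and [S2].

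**Corollary D.** *There is a natural bijection*
$$\mathcal K(\mathbb L)\cong\{(y_j)\in(\mathbb P^1)^{\mathbb Z/\nu}: y_j\ne y_{j+1}\text{ for all }j\}/\mathrm{PGL}_2 .$$
*If $\mathcal K(\mathbb L)$ is nonempty, it has dimension $\nu-3\le k-3$.*

*Proof.* By Theorem B and Step 1, $\mathcal K(\mathbb L)$ is the set of families $(f_i)$ that give colourings, modulo $f_i\mapsto Af_ih_{\sigma_i}^{-1}$ with $A\in\mathrm{GL}_2$.

Call a sheet *low* along one of its rays if its slope is smaller there than that of the other sheet. Condition (2) on $h_{\sigma_i}$ says exactly that it preserves $\mathbb Cb_s$ for each sheet $s$ that is low along some ray of $\sigma_i$. So $f_i$ modulo $h_{\sigma_i}$ records exactly the colours of these sheets.

Attach to each ray of $\Sigma$ the common colour of the two sheets that are low along it. The function $m_i-m_{i+k}$ takes the values $d_{i-1}$ and $d_i$ at $v_{i-1}$ and $v_i$. Hence the two rays of $\sigma_i$ receive equal colours if $d_{i-1}d_i>0$ and distinct colours otherwise. There is no other constraint, which gives the bijection.

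A cycle of odd length cannot be properly coloured with two colours, so every tuple $(y_j)$ contains three distinct points. Moving them to $0,1,\infty$ covers the quotient by finitely many open subsets of $(\mathbb P^1)^{\nu-3}$. ∎
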